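\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Trep}{Trep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Koszul self-duality for $\q(\infty)$]{An elementary proof of Koszul self-duality for tensor representations of $\q(\infty)$}
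\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grantcharov and Serganova proved that the category of tensor representations of the queer Lie superalgebra $\q(\infty)$ is Koszul self-dual, and that the mixed tensor powers are injective in it. We give a short self-contained proof. A shift of indices shows that every object is a subquotient of a sum of tensor powers. Injectivity then follows from a dimension count, and both Koszulity and self-duality are read off from one explicit resolution.

\medskip
\noindent 2020 MSC: 17B65, 17B10, 16S37.

\noindent Keywords and phrases: queer Lie superalgebra, large annihilator condition, traceless tensors, Koszul duality.
\end{abstract}

\maketitle

\section{Introduction}

The tensor representations of $\mathfrak{gl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ form monoidal categories which are not semisimple but are Koszul, see \cite{DPS}, \cite{SS}. Grantcharov and Serganova \cite{GS} introduced the corresponding category $\Trep\g$ for the queer Lie superalgebra $\g=\q(\infty)$. Its definition is intrinsic: the objects are the integrable $\g$-modules of finite length that satisfy the large annihilator condition.

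The main result of \cite{GS} is that $\Trep\g$ is Koszul self-dual. To spell this out, let $V$ and $W$ be the natural and conatural modules and put $T^{p,q}=V^{\otimes p}\otimes W^{\otimes q}$. The modules $T^{p,q}$ are injective and, up to parity, cogenerate the category. The minimal injective resolution of every simple object is linear. The category is antiequivalent to that of finite-dimensional modules over the union of the superalgebras $A_{(n)}=\End(\bigoplus_{p+q\le n}T^{p,q})$. Finally, each $A_{(n)}$ is Koszul and isomorphic to its Koszul dual.

The proof in \cite{GS}, which is the only one we know of, passes through the representation theory of $\q(n)$. Simple objects are classified by highest weights. Injectivity of the trivial module is deduced from bounds on the cohomology of vector bundles on flag supervarieties of $Q(n)$, see \cite[Proposition 2.3]{GS}, and results of \cite{PSt} and \cite{DPS} on $\mathfrak{gl}(\infty)$ are used to treat $T^{p,q}$. Koszulity is obtained by an induction that requires the socle filtration of the tensor product of a simple module with $V$, and hence Sergeev duality and the Pieri rule. Self-duality is a further computation with quadratic relations.

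Our aim is to prove all the statements above (Theorems \ref{th:inj}, \ref{th:koszul}, \ref{th:equiv} and \ref{th:dual}) without these tools. The main observation is that the restriction of an object $M$ to a smaller copy of $\q(\infty)$ is visibly a quotient of a sum of tensor powers, while a shift of indices embeds $M$ into this restriction. This disposes of the intrinsic definition at once, for arbitrary objects and not only for simple ones. What remains is linear algebra in $T^{p,q}$, together with Maschke's theorem and the acyclicity of a simplex.

Several ingredients have predecessors. The shift map adapts the proof of \cite[Theorem 3.4]{DPS}, where the large annihilator condition is used to make non-finitary automorphisms act on a module; here the construction is applied to an endomorphism that is not surjective. That injectivity in a category \emph{defined} by subquotients of tensor powers comes from the semisimplicity of traceless tensors is an idea found in \cite{SS} and \cite{CP}. Traceless tensors go back to Weyl, and were studied in infinite rank in \cite{PSt}. Our diagrams are those of \cite{JK} and \cite{GS}. The resolution in Section \ref{sec:koszul} is a queer version of the Koszul complex used for $GL(\infty)$ in \cite{SS}, see also \cite{Po}. The twist by a sign character that underlies self-duality appears in \cite{DPS} and \cite{GS}. None of the results of these papers is used in our proofs.

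The paper is arranged as follows. Section \ref{sec:prelim} fixes conventions and records two general lemmas. In Section \ref{sec:cat} we define $\Trep\g$ and show that its objects are subquotients of sums of tensor powers. In Section \ref{sec:inj} we prove that $T^{p,q}$ is injective and find its socle filtration. Koszulity and self-duality are established in Section \ref{sec:koszul}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Modules and submodules are $\mathbb Z_2$-graded, $|v|$ is the parity of $v$, and $\Pi$ is the parity switch. Maps on tensor products obey the usual sign rule. For modules over a Lie superalgebra, $\Hom(M,N)$ is the superspace of all homomorphisms, and the even ones are the morphisms of our categories. If $\ext^r$ denotes the extension groups in such a category, we put $\Ext^r(M,N)=\ext^r(M,N)\oplus\ext^r(M,\Pi N)$. Dimension always means total dimension.

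Let $B=\bigoplus_{r\ge0}B^r$ be a finite-dimensional graded superalgebra with $B^0$ semisimple. It is \emph{Koszul} if the module $B^0$ has a graded projective resolution whose $r$-th term is generated in degree $r$. In that case the Yoneda algebra $\Ext^\bullet_B(B^0,B^0)$ is canonically the opposite $(B^!)^{\rm opp}$ of the quadratic dual \cite[Theorem 2.10.1]{BGS}. We call $B$ \emph{self-dual} if it is isomorphic to this algebra as a graded superalgebra. Here we use no signs in $B$-linear maps or in opposite algebras, and parity is just an additional grading. Inserting the sign $(-1)^{|a||b|}$ in the product $ab$ would give an isomorphic algebra, as one sees by multiplying odd elements by $\sqrt{-1}$.

\begin{lemma}\label{lem:maschke}
Let $\HH$ be the span of a finite group of homogeneous operators on a superspace. Then $\HH$ is semisimple, and every $\mathbb Z_2$-graded right ideal of $\HH$ is generated by an even idempotent.
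\end{lemma}
\begin{proof}
By Maschke's theorem $\HH$ is semisimple, so a right ideal $I$ contains an element $f$ with $fy=y$ for all $y\in I$. If $I$ is graded, the even component of $f$ lies in $I$ and has the same property.
\end{proof}

For a module $Y$ and a module $M$ of finite length, put $\chi_Y(M)=\sum_L\dim\Hom(L,Y)$, where $L$ runs over the composition factors of $M$ with multiplicity. This function is additive on exact sequences. It equals $\dim\Hom(M,Y)$ when $M$ is semisimple.

\begin{lemma}\label{lem:count}
Assume $\chi_Y(M)<\infty$. Then $\dim\Hom(M,Y)\le\chi_Y(M)$. If equality holds for $M$, then it holds for all subquotients of $M$, and $\Hom(M,Y)\to\Hom(N,Y)$ is surjective for every submodule $N\subset M$.
\end{lemma}
\begin{proof}
By left exactness and induction on the length, for $0\ne N\subsetneq M$ we have
$$\dim\Hom(M,Y)\le\dim\Hom(M/N,Y)+\dim\Hom(N,Y)\le\chi_Y(M/N)+\chi_Y(N)=\chi_Y(M).$$
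If the two ends agree, both inequalities are equalities. The first then gives the surjectivity, and the second gives equality for $N$ and $M/N$.
\end{proof}

\section{Category $\Trep\q(\infty)$}\label{sec:cat}

\subsection{The Lie superalgebra $\q(\infty)$}
Let $V$ have a basis of even vectors $e_i$ and odd vectors $\bar e_i$, $i\ge1$. Let $W$ be the span of the dual vectors $f_i,\bar f_i$, with pairing $(w,v)$. We call $i$ the \emph{index} of these four vectors. An odd operator $P$ is defined on $V$ and $W$ by
$$Pe_i=\bar e_i,\quad P\bar e_i=-e_i,\quad Pf_i=\bar f_i,\quad P\bar f_i=f_i.$$
The map $\ev:V\otimes W\to\C$, $v\otimes w\mapsto(-1)^{|v||w|}(w,v)$, satisfies $\ev\circ(1\otimes P)=-\ev\circ(P\otimes1)$.

The Lie superalgebra $\g=\q(\infty)$ consists of the operators on $V$ that supercommute with $P$ and have finitely many nonzero matrix entries. It acts on $W$ by $(Xw,v)=-(-1)^{|X||w|}(w,Xv)$. Both $P$ and $\ev$ are $\g$-homomorphisms. The adjoint module $\g$ is a direct summand of $V\otimes W$, since it is the fixed space of the involution $X\mapsto(-1)^{|X|}PXP^{-1}$ on finitary matrices.

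For $v\in V$ and an index $b$, let $X_{v,b}\in\g$ send $e_b$ to $v$ and kill all other $e_i$. For $w\in W$, let $X_{w,b}\in\g$ send $f_b$ to $w$ and kill all other $f_i$. The definition of the action on $W$ gives
\begin{equation}\label{eq:X}
X_{v,b}\,w=-\ev(v\otimes w)f_b+\ev(Pv\otimes w)\bar f_b,\qquad X_{w,b}\,v=-(w,v)e_b-(Pw,v)\bar e_b.
\end{equation}
The even element $E_{ij}=X_{e_i,j}$ changes the index $j$ to $i$ in $V$, and changes the index $i$ to $j$, with a minus sign, in $W$. Weights are taken with respect to the $E_{ii}$, and $e_i$ has weight $\varepsilon_i$.

Let $\g_n\simeq\q(n)$ and $\cc_n\simeq\g$ be the commuting subalgebras formed by the matrices that involve only indices $\le n$ and only indices $>n$, respectively.\footnote{In \cite{GS} the indices run over $\mathbb Z\setminus0$, which is immaterial. There $\cc_n$ is described as the centralizer of $\g_n$ and identified with $\q(\infty)$, so the center of $\g_n$ is understood to be left out.}

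\subsection{The large annihilator condition}
A $\g$-module is \emph{integrable} if the action of each $\g_n$ comes from an action of the supergroup $Q(n)$. It satisfies the \emph{large annihilator condition} if each of its vectors is killed by some $\cc_n$. Both properties hold for $T^{p,q}$ and pass to subquotients.

\begin{definition}
$\Trep\g$ is the category of integrable $\g$-modules of finite length that satisfy the large annihilator condition.
\end{definition}

The groups $GL(n)\subset Q(n)$ act compatibly on an integrable module and preserve its submodules. In particular, the finitary permutations of the indices act. If $\cc_km=0$, then a finitary permutation that fixes $1,\dots,k$ also fixes $m$, because it lies in a connected group $GL(N-k)$ whose Lie algebra is contained in $\cc_k$.

\subsection{Every object is a subquotient of tensors}
By a \emph{tensor sum} we mean a direct sum of modules of the form $T^{p,q}$ and $\Pi T^{p,q}$.

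\begin{theorem}\label{th:shift}
Let $M$ be a finitely generated integrable $\g$-module that satisfies the large annihilator condition. Then $M$ is isomorphic to a subquotient of a finite tensor sum.
\end{theorem}
\begin{proof}
Choose homogeneous generators $m_1,\dots,m_l$ and $n$ such that $\cc_n$ kills all of them. Let $s:\g\to\cc_n$ be the isomorphism that raises every index by $n$. For a $\g$-module $N$, write $N^s$ for the space $N$ on which $X\in\g$ acts as $s(X)$.

First we show that $M^s$ is a quotient of a tensor sum. Since $\cc_nm_i=0$, the maps
$$\g^{\otimes k}\otimes\C m_i\to M,\qquad X_1\otimes\dots\otimes X_k\otimes m_i\mapsto X_1\cdots X_km_i,$$
commute with $\cc_n$, which acts on $\g$ by the adjoint action. Their images span $M$. Now $\g$ is a quotient of $V\otimes W$, and we have $V^s\simeq V\oplus\C^{n|n}$ and $W^s\simeq W\oplus\C^{n|n}$ with trivial action on $\C^{n|n}$. Hence each $(\g^{\otimes k})^s$ is a quotient of a tensor sum, and so is $M^s$.

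Next we embed $M$ into $M^s$. Given $m\in M$, choose $k$ with $\cc_km=0$ and a finitary permutation $\pi$ with $\pi(i)=i+n$ for $i\le k$. Put $\sigma(m)=\pi m$. Two such permutations differ by one that fixes $1,\dots,k$, so $\sigma(m)$ does not depend on the choices. One $\pi$ serves for any finite set of vectors, so $\sigma$ is an even injective linear map. For $X\in\g$, take $k$ so large that also $X\in\g_k$. Then $\cc_k$ kills $Xm$, and
$$\sigma(Xm)=(\pi X\pi^{-1})\pi m=s(X)\sigma(m).$$

Thus $M$ is isomorphic to a submodule of a quotient of a tensor sum. Being finitely generated, it lies in the image of finitely many summands.
\end{proof}

\section{Injective modules in $\Trep\g$}\label{sec:inj}

\subsection{Diagrams}
We call the tensor factors of $T^{p,q}$ \emph{slots} and number them $1,\dots,p+q$. A \emph{basis tensor} is a tensor product of basis vectors. Put
$$x_{p,q}=e_1\otimes\dots\otimes e_p\otimes f_{p+1}\otimes\dots\otimes f_{p+q},$$
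and let $\omega_{p,q}$ be its weight.

Let $G_{p,q}$ be the group of automorphisms of $T^{p,q}$ generated by $-1$, the permutations of the $V$-slots, the permutations of the $W$-slots, and the operators $P$ acting in a single slot. Each element is, up to sign, a permutation times a product of operators $P$ in distinct slots. Let $\HH_{p,q}$ be the span of this finite group.

An \emph{edge} of $T^{p,q}$ is a triple $a=(k,l,\kappa)$, where $k$ is a $V$-slot, $l$ is a $W$-slot, and $\kappa\in\{0,1\}$ is the \emph{mark}. A \emph{matching} is a set of edges no two of which share a slot. For a matching $\alpha$ with $r$ edges, the \emph{contraction}
$$c_\alpha:T^{p,q}\to T^{p-r,q-r}$$
applies $\ev\circ(P^\kappa\otimes1)$ to the slots $k,l$ for each $(k,l,\kappa)\in\alpha$. The order of the edges affects only the sign, and we fix one order for each $\alpha$. The map $c_\alpha$ is surjective; denote its kernel by $N_\alpha$. A \emph{diagram} is a map of the form $d=gc_\alpha$ with $g\in G_{p-r,q-r}$.

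\begin{lemma}\label{lem:indep}
\begin{itemize}
\item[(i)] The map $h\mapsto hx_{p,q}$ is a bijection from $\HH_{p,q}$ onto the $\omega_{p,q}$-weight space of $T^{p,q}$.
\item[(ii)] The diagrams $gc_\alpha$, where $\alpha$ runs over the matchings with $r$ edges and $g$ over representatives of $G_{p-r,q-r}/\{\pm1\}$, are linearly independent.
\end{itemize}
\end{lemma}
\begin{proof}
A basis tensor has weight $\omega_{p,q}$ exactly when its $V$-slots carry the indices $1,\dots,p$ and its $W$-slots carry $p+1,\dots,p+q$. Up to sign, $G_{p,q}/\{\pm1\}$ permutes these tensors simply transitively. This proves (i).

Let $y_\alpha$ be the basis tensor with $P^\kappa e_b$ and $f_b$ in the slots of each edge $(k,l,\kappa)\in\alpha$, with a different index $b>p+q$ for each edge, and with the factors of $x_{p-r,q-r}$ in the remaining slots. Then $c_\alpha y_\alpha=\pm x_{p-r,q-r}$, and $c_\beta y_\alpha=0$ for every other matching $\beta$ with $r$ edges. So (ii) follows from (i).
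\end{proof}

In particular a diagram $d=gc_\alpha$ determines its matching, which we denote by $\alpha(d)$. Take an edge $a$ of the target of $d$, follow its two slots back through $d$, and change its mark once for each operator $P$ met on the way. This gives a bijection $a\mapsto d^*a$ from the edges of the target onto those edges of the source that share no slot with $\alpha(d)$. Since $P^2=\pm1$, $\ev\circ(1\otimes P)=-\ev\circ(P\otimes1)$, and operators in different slots commute up to sign, a composite of diagrams is a diagram, and
\begin{equation}\label{eq:comp}
\alpha(d'd)=d^*\alpha(d')\cup\alpha(d),\qquad (d'd)^*=d^*d'^*.
\end{equation}

\subsection{Traceless tensors}
Let $K^{p,q}\subset T^{p,q}$ be the submodule of \emph{traceless} tensors, that is, of tensors killed by the contraction $c_a$ for every edge $a$. It contains the $\omega_{p,q}$-weight space. In this subsection we often omit the labels $p,q$.

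\begin{lemma}\label{lem:gen}
\begin{itemize}
\item[(i)] The module $K$ is generated by $x$.
\item[(ii)] Every nonzero submodule of $T$ contains a nonzero vector of weight $\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Call a slot \emph{free} in a tensor $t$ if there is an index $b$ such that, in every basis tensor occurring in $t$, this slot holds $e_b$ or $f_b$ and no other slot has index $b$. If all slots are free, then $t$ is a multiple of $\pi x$ for a permutation $\pi$ of the indices, so $t\in U(\g)x$. It therefore suffices to show that a tensor $t\in K$ with a non-free slot lies in the submodule generated by traceless tensors with more free slots.

Suppose that this slot is a $V$-slot. After permuting the slots we may assume that it is the first. Write $t=\sum_vv\otimes t_v$, where $v$ runs over finitely many basis vectors, and choose an index $b$ that does not occur in $t$. Each $e_b\otimes t_v$ is traceless and has more free slots than $t$. We have
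$$\sum_vX_{v,b}(e_b\otimes t_v)=t+e_b\otimes\sum_vX_{v,b}t_v.$$
The operator $X_{v,b}$ kills the vectors in the $V$-slots of $t_v$. By \eqref{eq:X}, the contribution of a $W$-slot $l$ to the last sum is obtained from $c_{(1,l,0)}t$ and $c_{(1,l,1)}t$ by inserting $-f_b$ and $\bar f_b$, respectively, in that slot. Both contractions vanish, so the left-hand side equals $t$. A non-free $W$-slot is treated in the same way, using $X_{w,b}$ and the second formula in \eqref{eq:X}.

(ii) Let $t\ne0$ lie in the submodule. Choose a basis tensor $y$ occurring in $t$, with index $i_k$ in slot $k$, and choose distinct indices $b_1,\dots,b_{p+q}$ not occurring in $t$. Apply to $t$ the operators $E_{b_ki_k}$ for $k\le p$ and $E_{i_kb_k}$ for $k>p$. The $k$-th operator can only change an index $i_k$ to $b_k$, in a $V$-slot if $k\le p$ and in a $W$-slot if $k>p$. Hence every slot is changed exactly once, and the result has weight $\sum_{k\le p}\varepsilon_{b_k}-\sum_{k>p}\varepsilon_{b_k}$. The result is nonzero: the tensor obtained from $y$ by putting the index $b_k$ in slot $k$, for all $k$, occurs in it with $(-1)^q$ times the coefficient of $y$ in $t$. A permutation of the indices now gives a vector of weight $\omega$.
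\end{proof}

\begin{proposition}\label{prop:K}
\begin{itemize}
\item[(i)] The module $K^{p,q}$ has finite length and is the socle of $T^{p,q}$. Its submodules are the modules $eK^{p,q}$, where $e\in\HH_{p,q}$ is an even idempotent.
\item[(ii)] The space $\Hom(K^{p',q'},T^{p,q})$ is zero unless $(p',q')=(p,q)$. Restriction identifies $\HH_{p,q}$ with $\Hom(K^{p,q},T^{p,q})$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{lem:gen}(i), $\HH$ preserves $K$. For a submodule $N\subset T$ put $I=\{h\in\HH\mid hx\in N\}$. This is a graded right ideal. Indeed, for homogeneous $h\in I$ and $h'\in\HH$ we can write $h'x=ux$ with $u\in U(\g)$ homogeneous, and then $hh'x=\pm uhx\in N$. By Lemma \ref{lem:maschke}, $I=e\HH$ for an even idempotent $e$. Hence $eK=U(\g)ex\subset N$. The submodule $(1-e)N$ has $\omega$-weight space $(1-e)Ix=0$, so it is zero by Lemma \ref{lem:gen}(ii). Thus
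$$eK\subset N\subset eT.$$
If $N\subset K$, this says that $N=eK$ is a direct summand of $K$. So $K$ is semisimple, and it has finite length because it is cyclic. If $N\ne0$, then $e\ne0$ and $N$ meets $K$. So $K=\soc T$.

(ii) Let $\varphi:K^{p',q'}\to T^{p,q}$ be homogeneous and nonzero. By Lemma \ref{lem:gen}(i), $\varphi(x_{p',q'})\ne0$, so $\omega_{p',q'}$ is a weight of $T^{p,q}$. This forces $p'\le p$ and $q'\le q$. By Lemma \ref{lem:gen}(ii) applied to the image, $\omega_{p,q}$ is a weight of $T^{p',q'}$, which gives the opposite inequalities. Finally, $\varphi$ is determined by $\varphi(x)$, and $\varphi(x)=hx$ for a unique $h\in\HH$ by Lemma \ref{lem:indep}(i).
\end{proof}

We say that a simple module has \emph{type} $(p,q)$ if, up to parity, it is isomorphic to a summand of $K^{p,q}$. By Proposition \ref{prop:K}(ii) it has at most one type.

\subsection{Injectivity and socle filtration of $T^{p,q}$}

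\begin{theorem}\label{th:inj}
\begin{itemize}
\item[(i)] The modules $T^{p,q}$ are injective objects of $\Trep\g$. Every simple object has a type, and every object embeds into a finite tensor sum.
\item[(ii)] The diagrams $T^{p,q}\to T^{p',q'}$, taken up to sign, form a basis of $\Hom(T^{p,q},T^{p',q'})$. In particular, this space is zero unless $p-p'=q-q'\ge0$.
\item[(iii)] The socle filtration of $T^{p,q}$ is given by $\soc^rT^{p,q}=\bigcap_{\#\alpha=r}N_\alpha$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $T=T^{p,q}$ and $F^r=\bigcap_{\#\alpha=r}N_\alpha$. This is an increasing filtration, with $F^0=0$ and $F^r=T$ for $r>\min(p,q)$. The contractions $c_\alpha$ give an embedding
\begin{equation}\label{eq:emb}
T/F^r\hookrightarrow\bigoplus_{\#\alpha=r}T^{p-r,q-r},
\end{equation}
where the parity of a summand is switched if $c_\alpha$ is odd. The preimage of the socle $\bigoplus_\alpha K^{p-r,q-r}$ is $F^{r+1}/F^r$. This proves (iii), and shows that $T$ has finite length and so belongs to $\Trep\g$.

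Fix $Y=T^{p',q'}$. By \eqref{eq:emb} and Proposition \ref{prop:K}(ii), $\chi_Y(T)=0$ unless $(p',q')=(p-r,q-r)$ for some $r\ge0$. In that case
$$\chi_Y(T)\le\#\{\alpha\mid\#\alpha=r\}\cdot\dim\HH_{p',q'}\le\dim\Hom(T,Y)\le\chi_Y(T),$$
where the second inequality is Lemma \ref{lem:indep}(ii) and the third is Lemma \ref{lem:count}. This proves (ii).

It also shows that $\dim\Hom(M,Y)=\chi_Y(M)$ for every finite tensor sum $M$. By Theorem \ref{th:shift} and Lemma \ref{lem:count}, the same holds for every $M$ in $\Trep\g$, and every homomorphism from a submodule of $M$ to $Y$ extends to $M$. So $Y$ is injective.

By Theorem \ref{th:shift}, a simple object is, up to parity, a composition factor of some $T^{p,q}$. It therefore has a type by \eqref{eq:emb}. Hence the socle of any object $M$ embeds into a finite tensor sum. By injectivity this embedding extends to $M$, and the extension has zero kernel.
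\end{proof}

\begin{remark}\label{rem:labels}
It follows that, up to parity, the simple objects and their injective hulls are $eK^{p,q}\subset eT^{p,q}$, where $e\in\HH_{p,q}$ is a primitive even idempotent. Sergeev duality \cite{S} is needed only to name them. It identifies the modules $eT^{p,q}$ with the modules $Z(\lambda,\mu)$ of \cite{GS}, where $\lambda$ and $\mu$ are strict partitions of $p$ and $q$. The highest weight vector of $Z(\lambda,\mu)$ is traceless, since its $V$-slots and $W$-slots have no index in common. Hence $eK^{p,q}$ is the simple highest weight module $V(\lambda,\mu)$, which thus has type $(|\lambda|,|\mu|)$.
\end{remark}

\section{Koszulity of $\Trep\g$}\label{sec:koszul}

\subsection{The resolution}
For a matching $\alpha$, let $\det\alpha$ be the top exterior power of the purely even vector space with basis $\alpha$; thus $\det\emptyset=\C$. Define a complex $R(p,q)$ by
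$$R^r(p,q)=\bigoplus_{\#\alpha=r}(T^{p,q}/N_\alpha)\otimes\det\alpha,\qquad\partial(y\otimes z)=\sum_a\bar y\otimes(a\wedge z).$$
Here $y\in T^{p,q}/N_\alpha$ and $z\in\det\alpha$, the sum is over the edges $a$ that share no slot with $\alpha$, and $\bar y$ is the image of $y$ in $T^{p,q}/N_{\alpha\cup\{a\}}$. Clearly $\partial$ is even and $\partial^2=0$. The contraction $c_\alpha$ identifies $T^{p,q}/N_\alpha$ with $T^{p-r,q-r}$ up to parity, so the terms are injective.

\begin{proposition}\label{prop:res}
The complex $R(p,q)$ is an injective resolution of $K^{p,q}$.
\end{proposition}
\begin{proof}
The cohomology in degree $0$ is $K^{p,q}$ by definition. Let $Y=T^{p',q'}$. By Theorem \ref{th:inj}(ii), the subspace $\Hom(T^{p,q}/N_\alpha,Y)$ of $\Hom(T^{p,q},Y)$ is spanned by the diagrams $d'c_\alpha$, that is, by the diagrams $d$ with $\alpha(d)\supset\alpha$. Therefore $\Hom(R(p,q),Y)$ is the direct sum, over the diagrams $d:T^{p,q}\to Y$ up to sign, of the complexes
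$$\bigoplus_{\alpha\subset\alpha(d)}(\det\alpha)^*.$$
This is the augmented chain complex of the simplex with vertex set $\alpha(d)$. It is exact if $\alpha(d)\ne\emptyset$, and concentrated in degree $0$ otherwise. Since $\Hom(\cdot,Y)$ is exact, we get $\Hom(H^r(R(p,q)),Y)=0$ for all $r>0$ and all $Y$. By Theorem \ref{th:inj}(i), $H^r(R(p,q))=0$.
\end{proof}

\begin{theorem}\label{th:koszul}
The category $\Trep\g$ is Koszul. More precisely, let $L$ be a simple object of type $(p,q)$. Then the $r$-th term of its minimal injective resolution is a direct sum of injective hulls of simple objects of type $(p-r,q-r)$. In particular, if $L'$ is simple and $\Ext^r(L',L)\ne0$, then $L'$ has type $(p-r,q-r)$.
\end{theorem}
\begin{proof}
Up to parity, $L$ is a summand of $K^{p,q}$. So its minimal injective resolution is a summand of $R(p,q)$. The socle of $R^r(p,q)$ is a sum of copies of $K^{p-r,q-r}$ and $\Pi K^{p-r,q-r}$.
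\end{proof}

In the notation of Remark \ref{rem:labels}, $\ext^r(V(\lambda',\mu'),V(\lambda,\mu))\ne0$ implies $|\lambda|-|\lambda'|=|\mu|-|\mu'|=r$.

\subsection{The superalgebra $A$}
Put $\mathbb T=\bigoplus_{p,q}T^{p,q}$ and
$$A=\bigoplus_{r\ge0}A^r,\qquad A^r=\bigoplus_{p,q\ge r}\Hom(T^{p,q},T^{p-r,q-r}),$$
with composition as the product. By Theorem \ref{th:inj}(ii), the diagrams up to sign form a basis of $A$, and $A$ is the union of the finite-dimensional superalgebras $A_{(n)}=\End(\bigoplus_{p+q\le n}T^{p,q})$. The degree zero part $A^0_{(n)}=\bigoplus_{p+q\le n}\HH_{p,q}$ is semisimple. Let $1_{p,q}\in A$ be the identity of $T^{p,q}$, and let $A$-mod be the category of finite-dimensional $\mathbb Z_2$-graded $A$-modules $X$ with $AX=X$.

\begin{theorem}\label{th:equiv}
The functor $\Psi=\Hom(\cdot,\mathbb T)$ is an antiequivalence from $\Trep\g$ to $A$-{\rm mod}. Each superalgebra $A_{(n)}$ is Koszul.
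\end{theorem}
\begin{proof}
The functor $\Psi$ is exact and $\Psi T^{p,q}=A1_{p,q}$. Hence
$$\Hom_A(\Psi T^{p,q},\Psi M)=1_{p,q}\Psi M=\Hom(M,T^{p,q}).$$
Every object $N$ is the kernel of a morphism of finite tensor sums, so $\Hom_A(\Psi N,\Psi M)=\Hom(M,N)$ for all $M$ and $N$. Every object of $A$-mod is the cokernel of a morphism between finite sums of modules $A1_{p,q}$ and $\Pi A1_{p,q}$, so it lies in the essential image. Thus $\Psi$ is an antiequivalence, and its adjoint $\Hom_A(\cdot,\mathbb T)$ is a quasi-inverse.

Let $p+q\le n$. By Propositions \ref{prop:res} and \ref{prop:K}(ii), $\Psi R(p,q)$ is a projective resolution of the $A_{(n)}$-module $\Psi K^{p,q}=\HH_{p,q}$. Its $r$-th term is the sum of the graded modules $Ac_\alpha\subset A1_{p,q}$ with $\#\alpha=r$, which are generated in degree $r$. The components of its differentials are inclusions up to sign, so they preserve degrees. Summing over $p,q$ gives the required resolution of $A^0_{(n)}$.
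\end{proof}

\subsection{Self-duality}

\begin{theorem}\label{th:dual}
For every $n$ there is an isomorphism of graded superalgebras
$$A_{(n)}\simeq\Ext^\bullet_{A_{(n)}}(A^0_{(n)},A^0_{(n)})\simeq(A_{(n)}^!)^{\rm opp}.$$
\end{theorem}
\begin{proof}
Put $\mathbb K=\bigoplus_{p+q\le n}K^{p,q}$. The antiequivalence $\Psi$ takes our injective resolution of $\mathbb K$ to a projective resolution of $A^0_{(n)}$, so the middle algebra is the opposite of $\Ext^\bullet(\mathbb K,\mathbb K)$. We construct an anti-isomorphism $A_{(n)}\to\Ext^\bullet(\mathbb K,\mathbb K)$ by attaching a chain map to each diagram.

Let $d:T^{p,q}\to T^{p',q'}$ be a diagram with $\alpha(d)=\{a_1,\dots,a_r\}$. Let $k_i$ be the $V$-slot of $a_i$, and let $l_j$ be the $V$-slot that $d$ carries to the $j$-th slot of the target. Then $(l_1,\dots,l_{p'},k_1,\dots,k_r)$ is a permutation of $(1,\dots,p)$. The generator
$$o(d)=\sgn(l_1,\dots,l_{p'},k_1,\dots,k_r)\,a_1\wedge\dots\wedge a_r\in\det\alpha(d)$$
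does not depend on the numbering of the edges. Since the sign is multiplicative,
\begin{equation}\label{eq:or}
o(d'd)=d^*o(d')\wedge o(d).
\end{equation}

For a matching $\beta$ of $T^{p',q'}$, put $\tilde\beta=d^*\beta\cup\alpha(d)$. By \eqref{eq:comp} we have $d^{-1}(N_\beta)=N_{\tilde\beta}$. So $d$ induces an isomorphism $d_\beta:T^{p,q}/N_{\tilde\beta}\to T^{p',q'}/N_\beta$ of the same parity as $d$. Define
$$\Phi_d:R^\bullet(p',q')\to R^{\bullet+r}(p,q),\qquad\Phi_d(y\otimes z)=d_\beta^{-1}(y)\otimes(d^*z\wedge o(d))\quad\text{for }z\in\det\beta.$$
The edges that can be added to $\tilde\beta$ are exactly the edges $d^*a$ such that $a$ can be added to $\beta$. Hence $\Phi_d$ commutes with $\partial$. Moreover $\Phi_{-d}=-\Phi_d$, and \eqref{eq:comp} and \eqref{eq:or} give $\Phi_d\Phi_{d'}=\Phi_{d'd}$. Thus $d\mapsto[\Phi_d]$ extends linearly to an antihomomorphism $A_{(n)}\to\Ext^\bullet(\mathbb K,\mathbb K)$ that preserves degree and parity.

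It remains to show that it is bijective. By Proposition \ref{prop:K}(ii), the complex $\Hom(K^{p',q'},R(p,q))$ is zero unless $p-p'=q-q'=r\ge0$, and in that case it is concentrated in degree $r$. Writing $\bar c_\alpha$ for the isomorphism $T^{p,q}/N_\alpha\to T^{p',q'}$ induced by $c_\alpha$, we get
$$\Ext^r(K^{p',q'},K^{p,q})=\bigoplus_{\#\alpha=r}\bar c_\alpha^{\,-1}\HH_{p',q'}\otimes\det\alpha.$$
For $d=gc_\alpha$ the class $[\Phi_d]$ is the restriction of $\Phi_d$ to $K^{p',q'}$, namely $\bar c_\alpha^{\,-1}g^{-1}\otimes o(d)$. As $d$ runs over the diagrams up to sign, these elements form a basis.
\end{proof}

As in \cite{GS}, self-duality expresses extension groups through socle filtrations. We count the two parities together.

\begin{corollary}
Let $L,L'$ be simple objects of $\Trep\g$, and let $Z$ be the injective hull of $L$. Then
$$\dim\Ext^r(L',L)=\dim\Hom(L',\soc^{r+1}Z/\soc^rZ).$$
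\end{corollary}
\begin{proof}
We may take $L=eK^{p,q}$ and $L'=e'K^{p',q'}$ with primitive even idempotents $e,e'$. Then $Z=eT^{p,q}$; put $Z'=e'T^{p',q'}$. Both sides vanish unless $(p',q')=(p-r,q-r)$. In that case the right side is $\chi_{Z'}(Z)=\dim\Hom(Z,Z')=\dim e'Ae$. By the proof of Theorem \ref{th:dual}, the left side is $\dim\tau(e')A\tau(e)$, where $\tau$ is the anti-involution $g\mapsto o(g)g^{-1}$ of each $\HH=\HH_{p,q}$. It suffices to show that $\tau$ fixes the even central elements of $\HH$. For then $e$ and $\tau(e)$ are primitive in the same simple factor of the superalgebra $\HH$, so the left (and the right) ideals they generate are isomorphic up to parity.

The even part of the center is spanned by the class sums of the even elements $g\in G_{p,q}$ that are not conjugate to $-g$. Every cycle of such a $g$ carries an even number of operators $P$, since otherwise the factor of $g$ supported on that cycle anticommutes with $g$. So $g$ is conjugate to $\pm\pi$ for a permutation $\pi$ of the slots. All cycles of $\pi$ have odd length, since the product of the operators $P$ over a cycle of even length anticommutes with $\pi$. Hence $o(\pi)=1$, and $\tau(\pi)=\pi^{-1}$ is conjugate to $\pi$. So $\tau$ fixes the class sum.
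\end{proof}

\end{document}
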